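\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem-nonum}{Theorem}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[A short proof of the stable functional CLT]{A short proof of the stable functional CLT for deterministic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosloff and Voln\'y proved that every ergodic, aperiodic, probability preserving system can simulate an $\alpha$-stable L\'evy motion, provided that $\alpha<1$ or the motion is symmetric. We give a short proof that needs no moment estimate, maximal inequality or limit theorem for independent variables. The proof applies to every self-similar c\`adl\`ag process with stationary increments. In particular it covers the skewed motions with $1<\alpha<2$.
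\end{abstract}

\maketitle

\section{Introduction}

Burton and Denker \cite{BD} found that every aperiodic, probability preserving system $(X,\B,m,T)$ carries a function whose ergodic sums obey the central limit theorem. Thouvenot and Weiss \cite{TW} later replaced the normal law by an arbitrary law; see \cite{AW,Gou} for further results in this direction.

The corresponding problem for processes is to \textbf{simulate} a given process $Y$, that is, to find a function whose rescaled partial sum process converges in distribution to $Y$. Lamperti's theorem \cite{Lam} forces $Y$ to be self-similar. Voln\'y \cite{Vol} solved the problem for Brownian motion. Kosloff and Voln\'y \cite{KV}, continuing \cite{KVclt}, solved it in ergodic systems for the $\alpha$-stable L\'evy motions that are symmetric or have $\alpha<1$. In the skewed case with $1<\alpha<2$ they obtained a one-dimensional CLT.

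Their proof embeds a triangular array of truncated and discretised stable variables in the system, using a copying lemma from \cite{KVllt} that rests on Alpern towers independent of a partition. The resulting errors are controlled by tail bounds, moment estimates and maximal inequalities, with a separate argument for each of the three cases. Chandgotia, Kosloff and Sanadhya \cite{CKS} recently removed the ergodicity assumption for invertible systems by extending the copying lemma; the rest of the proof is unchanged. Approximation by sums of independent variables also underlies the strong invariance principles of \cite{KVsip}.

We take a different route, in which the law of the process never has to be examined. We prove that in every aperiodic system:
\begin{itemize}
\item The partial sums of any stationary sequence can be reproduced by ergodic sums, up to an error that grows as slowly as we like.
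\item As a result, every self-similar c\`adl\`ag process with stationary increments can be simulated. This gives all three cases of \cite{KV} at once.
\end{itemize}
The only input from ergodic theory is Rokhlin's lemma, and the estimates are union bounds and the triangle inequality.

Several ingredients are borrowed. Building the function as a series of coboundaries, and splitting the series into small, middle and large terms, is the scheme of \cite{Vol,KVclt,KV}. Lemma \ref{lem:cob} is the classical density of coboundaries, and Lemma \ref{lem:copy} is a form of the classical approximate conjugacy of aperiodic transformations \cite{Hal}. Passing between scales in many small steps is in the spirit of \cite{TW,AW}. What we add is Proposition \ref{prop:slow} and its use to make the series telescope.

\subsection{Definitions and statement of the theorems}

By a \textbf{system} we mean a measurable, measure preserving map $T$ of a standard probability space $(X,\B,m)$. Neither invertibility nor ergodicity is assumed. The system is \textbf{aperiodic} if almost no point is periodic, in which case $m$ has no atoms. For $f:X\to\R$ put $S_n(f):=\sum_{j=0}^{n-1}f\circ T^j$.

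\begin{theorem-nonum}[See Theorem \ref{thm:transfer}]
Let $(X,\B,m,T)$ be an aperiodic system, let $(\xi_i)_{i\geq0}$ be a strictly stationary sequence of real random variables, and let $0<a_n\to\infty$. There are a measurable $f:X\to\R$ and, for each $n$, a sequence $(\xi^{(n)}_i)_{i\geq0}$ on $X$ with the same law as $(\xi_i)_{i\geq 0}$, such that
\[
\frac1{a_n}\max_{0\leq j\leq n}\Big|S_j(f)-\sum_{i=0}^{j-1}\xi_i^{(n)}\Big|\xrightarrow[n\to\infty]{}0\quad\text{in measure.}
\]
\end{theorem-nonum}

All processes $Y=(Y(t))_{t\geq0}$ below are real valued, start at $0$ and have c\`adl\`ag paths. We say that $Y$ has \textbf{stationary increments} if $(Y(s+t)-Y(s))_{t\geq0}$ has the law of $Y$ for every $s\geq0$. It is \textbf{self-similar of index} $\gamma>0$ if $(c^{-\gamma}Y(ct))_{t\geq0}$ has the law of $Y$ for every $c>0$.

Let $0<\alpha\leq2$, $\sigma>0$ and $\beta\in[-1,1]$. Following \cite{ST}, the stable law $S_\alpha(\sigma,\beta,0)$ is the law with characteristic function $e^{-\Lambda(\theta)}$, where
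\[
\Lambda(\theta)=\begin{cases}
\sigma^\alpha|\theta|^\alpha\left(1-i\beta\,\mathrm{sign}(\theta)\tan\frac{\pi\alpha}2\right),&\alpha\neq1,\\
\sigma|\theta|\left(1+i\beta\frac2\pi\,\mathrm{sign}(\theta)\ln|\theta|\right),&\alpha=1.
\end{cases}
\]
An $S_\alpha(\sigma,\beta,0)$ \textbf{L\'evy motion} is a process $\W$ with stationary independent increments such that $\E e^{i\theta\W(t)}=e^{-t\Lambda(\theta)}$. It is symmetric when $\beta=0$.

For processes, $\Rightarrow$ denotes convergence in distribution of their restrictions to $[0,1]$, in the space $D[0,1]$ with the Skorohod $J_1$ topology.

\begin{theorem-nonum}[See Theorems \ref{thm:ss} and \ref{thm:stable}]
Let $(X,\B,m,T)$ be an aperiodic system. If $Y$ is self-similar of index $\gamma>0$ and has stationary increments, then
\[
n^{-\gamma}S_{[nt]}(f)\Rightarrow Y(t)
\]
for some measurable $f:X\to\R$. This applies, with $\gamma=1/\alpha$, to every $S_\alpha(\sigma,\beta,0)$ L\'evy motion for which $\alpha\neq1$ or $\beta=0$.
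\end{theorem-nonum}

Our function differs from those of \cite{KV}. We make no claim about its integrability, so for Brownian motion we do not recover the square integrability obtained in \cite{Vol}.

\subsection*{Notation}
We write $[t]$ for the integer part of $t$ and $\|G\|$ for $\sup|G|$. All functions and maps are measurable, and those on $X$ need only be defined almost everywhere.

\section{Construction of the function}

Fix an aperiodic system $(X,\B,m,T)$, a stationary sequence $(\xi_i)_{i\geq0}$ and positive numbers $a_n\to\infty$. We use Rokhlin's lemma and Lyapunov's convexity theorem in the following forms, which are derived from the usual statements in the Appendix.

\begin{fact}\label{fact:R}
For every aperiodic system $(X,\B,m,T)$ and every $\varepsilon>0$ there is a bounded $h:X\to\{0,1,2,\ldots\}$ with $m(h\circ T\neq h-1)<\varepsilon$.
\end{fact}

\begin{fact}\label{fact:L}
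Let $\mu_1,\ldots,\mu_d$ be finite non-atomic measures on $X$, and let $\P$ be a probability measure on a standard Borel space $(\Omega,\F)$. There is a map $\psi:X\to\Omega$ with $\mu_i(\psi^{-1}F)=\mu_i(X)\P(F)$ for all $i$ and all $F\in\F$.
\end{fact}

\subsection{The target system}

A \textbf{target} $(\Omega,\F,\P,R)$ is a standard Borel probability space together with a measure preserving Borel automorphism $R$. Our sequence can be realised as $\xi_i=\xi\circ R^i$ for a function $\xi$ on an aperiodic target. Indeed, take the shift on $\R^\Z$ with the law of the two-sided extension of the sequence, and form its product with an irrational rotation. Write
\[
Z_j:=\sum_{i=0}^{j-1}\xi\circ R^i,\qquad Z_0=0.
\]

\begin{lemma}\label{lem:cob}
For every $\varepsilon>0$ there is a bounded $G:\Omega\to\R$ with
\[
\P(\xi\neq G\circ R-G)<\varepsilon .
\]
\end{lemma}

\begin{proof}
Apply Fact \ref{fact:R} to $R$ and put $G'(\omega):=-Z_{h(\omega)}(\omega)$. Whenever $h(R\omega)=h(\omega)-1$ we have
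\[
G'(R\omega)-G'(\omega)=Z_{h(\omega)}(\omega)-Z_{h(\omega)-1}(R\omega)=\xi(\omega).
\]
Thus $\P(\xi\neq G'\circ R-G')<\varepsilon$. Replacing $G'$ by $G:=G'1_{\{|G'|\leq M\}}$ raises this probability by at most $2\P(|G'|>M)$, so it suffices to take $M$ large.
\end{proof}

\subsection{Copying the target}

An \textbf{$\varepsilon$-copy} of a target is a map $\Psi:X\to\Omega$ such that
\[
m\circ\Psi^{-1}=\P\qquad\text{and}\qquad m(\Psi\circ T\neq R\circ\Psi)\leq\varepsilon .
\]

\begin{lemma}\label{lem:copy}
Let $\mathcal Q$ be a finite measurable partition of $X$ and let $\varepsilon>0$. Every target has an $\varepsilon$-copy that is independent of $\mathcal Q$.
\end{lemma}

\begin{proof}
Take $h$ from Fact \ref{fact:R}. For $Q\in\mathcal Q$ and each value $j$ of $h$, put $Q_j:=Q\cap\{h=j\}$ and
\[
\mu_{Q,j}(A):=m(Q_j\cap T^{-j}A),\qquad A\in\B .
\]
These finitely many measures are bounded above by $m$, so they are non-atomic. Let $\psi$ be the map given for them by Fact \ref{fact:L}, and define
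\[
\Psi(x):=R^{-h(x)}\psi\big(T^{h(x)}x\big).
\]
If $h(Tx)=h(x)-1$, then $\Psi(Tx)=R^{1-h(x)}\psi(T^{h(x)}x)=R\Psi(x)$. Moreover, for $F\in\F$,
\[
m(Q_j\cap\Psi^{-1}F)=\mu_{Q,j}\big(\psi^{-1}(R^jF)\big)=m(Q_j)\P(R^jF)=m(Q_j)\P(F).
\]
Summing over $j$ gives $m(Q\cap\Psi^{-1}F)=m(Q)\P(F)$. Hence $\Psi$ has law $\P$ and is independent of $\mathcal Q$.
\end{proof}

\begin{remark*}
Lyapunov's theorem is needed only for non-invertible $T$. If $T$ is invertible, then $\mu_{Q,j}$ is the restriction of $m$ to $T^jQ_j$. One can then take any $\psi$ that has conditional law $\P$ on each atom of the finite partition generated by these sets.
\end{remark*}

The next proposition is the main point of the proof. It says that copies can improve arbitrarily fast while each one nearly coincides with the next.

\begin{proposition}\label{prop:slow}
For every target and all positive numbers $\varepsilon_1,\varepsilon_2,\ldots$ there are $\varepsilon_k$-copies $\Phi_k$, $k\geq1$, such that
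\[
m(\Phi_k\neq\Phi_{k+1})\leq\frac1k .
\]
\end{proposition}

\begin{proof}
Put $\eta_l:=2^{-l}\min(\varepsilon_1,\ldots,\varepsilon_l)$, so that $\sum_{l\geq k}\eta_l\leq\varepsilon_k$. Consider the target $\Omega\times[0,1]$, with the measure $\P\times\mathrm{Leb}$ and the map $R\times\mathrm{id}$. Use Lemma \ref{lem:copy} to choose successively, for $l=1,2,\ldots$, an $\eta_l$-copy $(\Psi_l,U_l)$ of it that is independent of the partition generated by $A_1,\ldots,A_{l-1}$, where
\[
A_i:=\{U_i\leq 1/i\}.
\]
The sets $A_l$ are then independent and $m(A_l)=1/l$. Since the law of $(\Psi_l,U_l)$ is a product measure, $\Psi_l$ is independent of $\sigma(A_1,\ldots,A_l)$.

By the second Borel--Cantelli lemma, almost every $x$ lies in infinitely many $A_l$. We may therefore define
\[
\tau_k(x):=\min\{l\geq k:\ x\in A_l\},\qquad\Phi_k(x):=\Psi_{\tau_k(x)}(x).
\]
Outside $A_k$ we have $\tau_k=\tau_{k+1}$, whence $m(\Phi_k\neq\Phi_{k+1})\leq1/k$. As $\{\tau_k=l\}\in\sigma(A_1,\ldots,A_l)$, for $F\in\F$ we get
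\[
m(\Phi_k\in F)=\sum_{l\geq k}m(\tau_k=l)\,m(\Psi_l\in F)=\P(F).
\]
Finally, for $x$ outside a set of measure at most $\sum_{l\geq k}\eta_l\leq\varepsilon_k$,
\[
U_l(Tx)=U_l(x)\quad\text{and}\quad\Psi_l(Tx)=R\Psi_l(x)\qquad\text{for all }l\geq k .
\]
The first of these identities gives $\tau_k(Tx)=\tau_k(x)$, and the second then gives $\Phi_k(Tx)=R\Phi_k(x)$.
\end{proof}

\subsection{Definition of the function}

Set $N_0:=1$. For $k=1,2,\ldots$ in turn, first use Lemma \ref{lem:cob} to choose a bounded $G_k:\Omega\to\R$ with
\begin{equation}\label{eq:D}
\P(D_k)\leq\frac{2^{-k}}{N_{k-1}},\qquad\text{where }D_k:=\{\xi\neq G_k\circ R-G_k\},
\end{equation}
and then choose an integer $N_k>N_{k-1}$ such that
\begin{equation}\label{eq:N}
\|G_1\|+\cdots+\|G_k\|\leq\frac{a_n}k\qquad\text{for all }n\geq N_k .
\end{equation}
Once all the $N_k$ are fixed, Proposition \ref{prop:slow} provides maps $\Phi_k:X\to\Omega$ of law $\P$ with $m(\Phi_k\neq\Phi_{k+1})\leq1/k$ and
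\begin{equation}\label{eq:E}
m(E_k)\leq\frac{2^{-k}}{N_{k+1}},\qquad\text{where }E_k:=\{\Phi_k\circ T\neq R\circ\Phi_k\}.
\end{equation}
Define
\[
g_k:=(G_{k+1}-G_k)\circ\Phi_k,\qquad f_k:=g_k\circ T-g_k,\qquad f:=\sum_{k=1}^\infty f_k .
\]
If $x\notin E_k$ and $\Phi_k(x)\notin D_k\cup D_{k+1}$, then $f_k(x)=\xi(\Phi_k(x))-\xi(\Phi_k(x))=0$. By \eqref{eq:D} and \eqref{eq:E},
\begin{equation}\label{eq:supp}
m(f_k\neq0)\leq\frac{3\cdot2^{-k}}{N_{k-1}} .
\end{equation}
These bounds are summable, so at almost every point the series defining $f$ has only finitely many non-zero terms.

\begin{theorem}\label{thm:transfer}
If $k\geq1$ and $N_k\leq n<N_{k+1}$, then
\[
m\Big(\max_{0\leq j\leq n}\big|S_j(f)-Z_j\circ\Phi_k\big|>\frac{6a_n}k\Big)\leq\frac1k+2^{2-k}.
\]
\end{theorem}

The index $k=k(n)$ tends to infinity with $n$; for $n<N_1$ we put $k(n):=1$. The first theorem of the introduction follows on taking $\xi_i^{(n)}:=\xi\circ R^i\circ\Phi_{k(n)}$. From Theorem \ref{thm:transfer} we will deduce the following two results.

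\begin{theorem}\label{thm:ss}
Let $Y$ be self-similar of index $\gamma>0$ with stationary increments. Let $f$ be the function constructed from $\xi_i=Y(i+1)-Y(i)$ and $a_n=n^\gamma$. Then $n^{-\gamma}S_{[nt]}(f)\Rightarrow Y(t)$.
\end{theorem}

\begin{theorem}\label{thm:stable}
Let $0<\alpha\leq2$, $\sigma>0$ and $\beta\in[-1,1]$, and suppose that $\alpha\neq1$ or $\beta=0$.
\begin{itemize}
\item[(a)] There is $f:X\to\R$ such that $n^{-1/\alpha}S_{[nt]}(f)\Rightarrow\W(t)$, where $\W$ is an $S_\alpha(\sigma,\beta,0)$ L\'evy motion.
\item[(b)] There are $\tilde f:X\to\R$ and $B_n\to\infty$ such that $n^{-1/\alpha}(S_n(\tilde f)+B_n)$ converges in distribution to $S_\alpha(\sigma,\beta,0)$.
\end{itemize}
\end{theorem}

Part (a) contains both cases of the main theorem of \cite{KV}, and part (b) contains the skewed CLT in the form stated there.

\subsection{Strategy of the proof}

For $N_k\leq n<N_{k+1}$ we write $f=f^{(\mathbf S)}+f^{(\mathbf M)}+f^{(\mathbf L)}$, where
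\[
f^{(\mathbf S)}:=\sum_{l<k}f_l,\qquad f^{(\mathbf M)}:=f_k+f_{k+1},\qquad f^{(\mathbf L)}:=\sum_{l\geq k+2}f_l .
\]
A typical orbit of length $n$ misses the set where $f^{(\mathbf L)}\neq0$. The function $f^{(\mathbf S)}$ is the coboundary of a function much smaller than $a_n$. In $f^{(\mathbf M)}$ the two copies $\Phi_k$ and $\Phi_{k+1}$ typically agree along the whole orbit segment, so $G_{k+1}$ cancels. What remains is $G_k$, which is small, and $G_{k+2}$, whose increments reproduce $\xi$.

\section{Proof of Theorem \ref{thm:transfer}}

Throughout this section $k\geq1$ and $N_k\leq n<N_{k+1}$.

\begin{lemma}\label{lem:large}
Outside a set of measure at most $2^{1-k}$ we have $S_j(f^{(\mathbf L)})=0$ for all $j\leq n$.
\end{lemma}

\begin{proof}
If $l\geq k+2$, then $n<N_{l-1}$. By \eqref{eq:supp}, the set where $f_l\circ T^j\neq0$ for some $l\geq k+2$ and some $0\leq j<n$ has measure at most
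\[
\sum_{l\geq k+2}n\cdot m(f_l\neq0)\leq3\sum_{l\geq k+2}2^{-l}\leq2^{1-k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
For every $j$ we have $|S_j(f^{(\mathbf S)})|\leq4a_n/k$.
\end{lemma}

\begin{proof}
With $g:=\sum_{l<k}g_l$ we have $S_j(f^{(\mathbf S)})=g\circ T^j-g$, and $\|g\|\leq2a_n/k$ by \eqref{eq:N}.
\end{proof}

\begin{lemma}\label{lem:middle}
Outside a set of measure at most $\frac1k+2^{1-k}$ we have
\[
\big|S_j(f^{(\mathbf M)})-Z_j\circ\Phi_k\big|\leq\frac{2a_n}k\qquad\text{for all }j\leq n .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:D}, \eqref{eq:E} and $n<N_{k+1}$, the set
\[
\{\Phi_k\neq\Phi_{k+1}\}\ \cup\ \bigcup_{j=0}^{n-1}T^{-j}\big(E_k\cup E_{k+1}\cup\Phi_k^{-1}D_{k+2}\big)
\]
has measure at most $\frac1k+2^{-k}+2^{-k-1}+2^{-k-2}\leq\frac1k+2^{1-k}$. Take $x$ outside it and put $\omega:=\Phi_k(x)=\Phi_{k+1}(x)$. The points $x,\ldots,T^{n-1}x$ avoid $E_k\cup E_{k+1}$, so by induction on $j$,
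\[
\Phi_k(T^jx)=\Phi_{k+1}(T^jx)=R^j\omega,\qquad0\leq j\leq n .
\]
For these $j$ it follows that $(g_k+g_{k+1})(T^jx)=(G_{k+2}-G_k)(R^j\omega)$, and hence
\[
S_j(f^{(\mathbf M)})(x)=\big(G_{k+2}(R^j\omega)-G_{k+2}(\omega)\big)-\big(G_k(R^j\omega)-G_k(\omega)\big).
\]
The first bracket equals $Z_j(\omega)$, because $R^i\omega=\Phi_k(T^ix)\notin D_{k+2}$ for $0\leq i<n$. The second is at most $2a_n/k$ in absolute value, by \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Add the errors, and the measures of the exceptional sets, in Lemmas \ref{lem:large}, \ref{lem:small} and \ref{lem:middle}.
\end{proof}

\section{Proof of Theorems \ref{thm:ss} and \ref{thm:stable}}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Put $V_n(t):=n^{-\gamma}Z_{[nt]}\circ\Phi_{k(n)}$ for $0\leq t\leq1$. Since $\Phi_{k(n)}$ has law $\P$, the process $V_n$ has the law of $n^{-\gamma}Y([nt])$. By self-similarity this is the law of $Y([nt]/n)$, which converges to $Y$ in the $J_1$ topology path by path (Fact \ref{fact:J} in the Appendix). Thus $V_n\Rightarrow Y$.

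By Theorem \ref{thm:transfer},
\[
\sup_{0\leq t\leq1}\big|n^{-\gamma}S_{[nt]}(f)-V_n(t)\big|\xrightarrow[n\to\infty]{}0\quad\text{in measure.}
\]
The Skorohod distance is at most the uniform distance. Convergence in distribution is unaffected by a perturbation whose size tends to $0$ in probability \cite[Theorem 3.1]{Bil}, so $n^{-\gamma}S_{[nt]}(f)\Rightarrow Y(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
If $\alpha\neq1$ or $\beta=0$, then $c\Lambda(c^{-1/\alpha}\theta)=\Lambda(\theta)$ for all $c>0$. Hence $\W$ is self-similar of index $1/\alpha$, and (a) is a case of Theorem \ref{thm:ss}. Evaluation at $t=1$ is continuous on $D[0,1]$, so $n^{-1/\alpha}S_n(f)$ converges in distribution to $S_\alpha(\sigma,\beta,0)$ with no centring. This gives (b) with $\tilde f=f-1$ and $B_n=n$.
\end{proof}

\begin{remark*}
The remaining case $\alpha=1$, $\beta\neq0$ holds with the usual logarithmic centring $b_n:=\frac2\pi\sigma\beta\ln n$. Here $n\Lambda(\theta/n)=\Lambda(\theta)-i\theta b_n$, so $\big(n^{-1}(\W(j)-jb_n)\big)_{j\leq n}$ has the law of $(\W(j/n))_{j\leq n}$. With $\xi_i=\W(i+1)-\W(i)$ and $a_n=n$, the proof of Theorem \ref{thm:ss} gives $n^{-1}\big(S_{[nt]}(f)-[nt]b_n\big)\Rightarrow\W(t)$.
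\end{remark*}

\section{Appendix}

For completeness we derive the three standard facts used above.

\begin{proof}[Proof of Fact \ref{fact:R}]
Rokhlin's lemma states that for an aperiodic system, an integer $H\geq1$ and $\delta>0$, there is a set $B$ such that $B,T^{-1}B,\ldots,T^{-(H-1)}B$ are disjoint and their union has measure at least $1-\delta$. For non-invertible maps see \cite[Theorem 2.5]{HS} or \cite[Theorem 1.2]{AC}. Take $\delta=\varepsilon/2$ and $H>2/\varepsilon$. Put $h=j$ on $T^{-j}B$ for $0\leq j<H$, and $h=0$ elsewhere. Then $h\circ T=h-1$ on $\bigcup_{j=1}^{H-1}T^{-j}B$, whose complement has measure at most $\delta+1/H<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact:L}]
Lyapunov's theorem \cite[Theorem 5.5]{Rud} states that for finite non-atomic measures $\mu_1,\ldots,\mu_d$, the vectors $(\mu_1(A),\ldots,\mu_d(A))$ with $A$ measurable form a convex set. Applied to the restrictions of the measures to a given set, it splits that set into two parts of equal $\mu_i$-measure for every $i$. Starting from $X$ and bisecting repeatedly, we obtain functions $u_1,u_2,\ldots:X\to\{0,1\}$ that are independent fair bits under each non-zero $\mu_i$, after normalisation. Then $u:=\sum_r2^{-r}u_r$ is uniform on $[0,1]$ under each of these measures. Every probability measure on a standard Borel space is the image of Lebesgue measure under a Borel map. Let $\rho:[0,1]\to\Omega$ be such a map for $\P$, and take $\psi:=\rho\circ u$.
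\end{proof}

\begin{fact}\label{fact:J}
If $y\in D[0,1]$ and $y_n(t):=y([nt]/n)$, then $y_n\to y$ in the $J_1$ topology.
\end{fact}

\begin{proof}
Let $\delta>0$. As $y$ is c\`adl\`ag, there are $0=t_0<\cdots<t_p=1$ such that $y$ oscillates by less than $\delta$ on each $[t_{i-1},t_i)$; see \cite[Section 12, Lemma 1]{Bil}. For large $n$ the points $s_i:=\lceil nt_i\rceil/n$ are distinct. Let $\lambda$ be the homeomorphism of $[0,1]$ that sends each $s_i$ to $t_i$ and is linear in between. Then $\sup_t|\lambda(t)-t|\leq1/n$. If $t\in[s_{i-1},s_i)$, both $\lambda(t)$ and $[nt]/n$ lie in $[t_{i-1},t_i)$, and if $t=1$ both equal $1$. Hence $\sup_t|y_n(t)-y(\lambda(t))|\leq\delta$, and the Skorohod distance from $y_n$ to $y$ is at most $\max(\delta,1/n)$.
\end{proof}

\end{document}
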